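\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Fixation in the one-dimensional Axelrod model\\ beyond the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Axelrod model, each individual holds one of $q$ states on each of $F$ cultural features, and neighbors imitate each other at a rate proportional to the number of features they share. The one-dimensional system is conjectured to fixate when $F<q$. Lanchier and Scarlatos proved fixation in a region of asymptotic slope $0.567$. We prove fixation, and absence of clustering, whenever $F\le c(q-1)$, where $c\approx0.861$ is explicit. We also settle the fixation part of the conjecture for three features, and show that the associated system of random walks fixates up to $F\approx1.27\,q$ when almost all edges are initially frozen. The proof uses an exact coagulation equation for the intervals between the edges that have always been frozen. The conjecture remains open for general parameters with $c(q-1)<F<q$.
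\end{abstract}

\section{Introduction}

The Axelrod model \cite{Ax} describes the evolution of cultures when people tend both to imitate their neighbors and to prefer neighbors who already resemble them. In one dimension, its state at time $t$ is a map
\[
\eta_t:\Z\longrightarrow\{1,\dots,q\}^F,\qquad F,q\ge2,
\]
where $\eta_t(x,i)$ is the state of individual $x$ for feature $i$. Two nearest neighbors who disagree on exactly $j\ge1$ features interact at rate $1-j/F$. At an interaction, one of them, chosen by a fair coin, adopts the state of the other on one of these $j$ features, chosen uniformly. In particular, neighbors with nothing in common do not interact. Initially, the variables $\eta_0(x,i)$ are independent and uniform.

The system \emph{fixates} if almost surely each individual changes culture finitely many times. It \emph{clusters} if $P(\eta_t(x)=\eta_t(y))\to1$ as $t\to\infty$ for all $x,y\in\Z$.

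The mean-field analysis and simulations of Vilone, Vespignani and Castellano \cite{VVC} led to the conjecture, recorded in \cite{LSch,LSca}, that the system clusters when $F>q$ and freezes in a fragmented configuration when $F<q$. Clustering was proved by Lanchier \cite{La} for $F=q=2$, and by Lanchier and Schweinsberg \cite{LSch} for $q=2$ and all $F$. Following a result of \cite{La} on finite intervals, Lanchier and Scarlatos \cite{LSca} proved fixation without clustering when
\begin{equation}\label{eq:old}
F<q\,(1-1/q)^{F-1},
\end{equation}
and also when $(F,q)=(2,3)$. The asymptotic slope of the region \eqref{eq:old} is the root $0.567\ldots$ of $e^{-x}=x$. Lanchier and Moisson \cite{LM} treated two features with different numbers of states. To our knowledge, the region \eqref{eq:old} has not been enlarged since; see the review in \cite{Bo}.

To state our main result, let
\[
\Phi(\beta):=\beta+\frac{\beta(1-\beta)}{e^{1/2}-(1-\beta)\,e^{1/4}}\qquad\text{for }0<\beta\le1,
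\]
and let $c$ be the unique positive solution of
\begin{equation}\label{eq:c}
c\,\bigl(1-e^{-1/2}\,\Phi(e^{-c})\bigr)=1/2 .
\end{equation}
We check in Section \ref{sec:main} that $c$ is well defined and that $0.860<c<0.862$.

\begin{theorem}\label{th:main}
If $F\le c(q-1)$, then the one-dimensional Axelrod model fixates and does not cluster.
\end{theorem}

This region contains the region \eqref{eq:old}. Indeed, for $F=2$, condition \eqref{eq:old} means $q\ge4$, which the theorem covers. If $F\ge3$ and $F>c(q-1)$, then $(F-2)/q>2/9$, so
\[
q(1-1/q)^{F-1}\le(q-1)\,e^{-(F-2)/q}<e^{-2/9}(q-1)<c(q-1)<F
\]
and \eqref{eq:old} fails. For three features, Theorem \ref{th:main} covers all $q\ge5$. The next result adds the missing value, so the fixation part of the conjecture holds when $F=3$.

\begin{theorem}\label{th:three}
The system with $F=3$ and $q=4$ fixates and does not cluster.
\end{theorem}

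As in \cite{LSch,LSca}, we work with the disagreements between neighbors. They form piles of particles on the edges, and these particles perform annihilating-coalescing random walks, described in Section \ref{sec:walks}. A full pile of $F$ particles cannot move and is called a \emph{blockade}. The line $F=q$ was obtained in \cite{VVC} as the point where the frozen states of this particle system lose their stability in the mean-field approximation. In the spatial system, the fully frozen state is stable well beyond that line.

\begin{theorem}\label{th:rich}
Start the system of random walks from independent and identically distributed piles, each of which is a blockade with probability $\beta>0$. If
\[
\beta\ge\sqrt e\,\Bigl(1-\frac{q-1}{2F}\Bigr),
\]
then almost surely a positive fraction of the piles remain blockades forever and each pile changes finitely many times.
\end{theorem}

The condition holds for all $\beta$ close to one when $F\le1.27\,(q-1)$, and for all $\beta>0$ when $F\le(q-1)/2$.

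These results fall short of the conjecture. Apart from the cases $(F,q)=(2,3)$ and $(3,4)$, we do not treat the strip $c(q-1)<F<q$. Also, Theorem \ref{th:rich} does not contradict the clustering part of the conjecture, which concerns the uniform initial distribution.

The proof of \eqref{eq:old} adapts a counting argument of Bramson and Griffeath \cite{BG}: it compares the number of particles in a long interval with the number of collisions needed to destroy all its blockades. We follow instead the probability $s(t)$ that a given blockade resists the particles on one side up to time $t$. The blockades that have survived from the start form a renewal process, with mean spacing proportional to $s(t)^{-2}$. We show that $s(t)$ is at least a constant times this spacing to the power $-\alpha$. When $\alpha<1/2$, this forces $s(t)$ to stay bounded away from zero. The exponent $\alpha$ reflects two effects. Because of coalescence, an interval of length $n$ sends only of order $F\log n$ particles to its ends. In addition, a blockade is often shielded by other blockades.

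Several ingredients have precedents. The preservation of the renewal property is the separation effect used by Faggionato, Martinelli, Roberto and Toninelli \cite{FMRT} for coalescence processes. A coagulation equation with additive kernel was used, as an approximation, by Manoj and Ray \cite{MR} for the persistent sites of annihilating random walks. Our weights are exponential versions of those in \cite{BG,LSca}, and the idea of discounting adjacent particles comes from \cite[Section 5]{LSca}. The role of the exponent $1/2$ is analogous to that of the inverse-square threshold in long-range percolation \cite{NS}.

\section{The system of random walks}\label{sec:walks}

Identify the edge $\{u,u+1\}$ with the integer $u$, which we call a \emph{site}. Put a particle at site $u$ and level $i$ at time $t$ when $\eta_t(u,i)\ne\eta_t(u+1,i)$. Let
\[
p:=\frac1{q-1}\qquad\text{and}\qquad r(j):=\frac1j-\frac1F\quad\text{for }1\le j\le F .
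\]
By \cite[Section 2 and Lemma 3]{LSca}, see also \cite[Section 3]{LM}, the particles form a Markov process with the following dynamics.
\begin{itemize}
\item Each particle at a site with $j$ particles jumps to each of the two neighboring sites at rate $r(j)/2$, staying at the same level.
\item If it lands on a particle of the same level then, independently of the past, the two annihilate with probability $p$ and coalesce into one particle otherwise.
\end{itemize}
Each change of culture corresponds to one jump. The total rate of jumps from a site in a given direction is at most $1/2$, and it is zero for a blockade. Under the uniform initial distribution, each level of each site is occupied independently with probability $1-1/q$.

Until the end of Section \ref{sec:condition}, we assume only that the initial piles are independent and identically distributed, and we let $\beta>0$ be the probability of a blockade.

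We use a graphical construction \cite{Ha}. To each site, level and direction, attach a Poisson process of rate $1/2$. Each of its points carries a uniform mark, which is compared with $r(j)$ to decide whether the jump occurs, and a coin, which shows annihilation with probability $p$. For every $t$, there are infinitely many pairs of consecutive sites, in both directions, with no point before time $t$. These pairs cut the construction into finite pieces.

For $-\infty\le m<n\le\infty$, the \emph{system on $(m,n)$} is built from the initial piles and Poisson processes of the sites strictly between $m$ and $n$. A particle that jumps onto $m$ or $n$ is removed. We call such a jump a \emph{hit}, and call the hit \emph{fatal} if its coin shows annihilation. Systems on disjoint intervals are independent.

A site is \emph{intact} at time $t$ if it has been a blockade throughout $[0,t]$. A blockade that is destroyed and later forms again is not intact. Since a blockade emits nothing, and absorbs incoming particles until the first annihilation, we have the following \emph{separation property}.
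\begin{quote}
Sites $u_1<\dots<u_k$ are all intact at time $t$ if and only if they are blockades at time $0$ and none of the systems on $(-\infty,u_1),(u_1,u_2),\dots,(u_k,\infty)$ has a fatal hit by time $t$. On this event, the process agrees with these systems up to time $t$.
\end{quote}
The same holds inside the system on any interval, up to its first fatal hit.

Let $s(t)$ be the probability that the system on $(0,\infty)$ has no fatal hit by time $t$. Then $s$ is nonincreasing and $s(t)\ge e^{-t/2}$. By separation and reflection symmetry,
\begin{equation}\label{eq:b}
P(\text{site $0$ is intact at time }t)=\beta s(t)^2 .
\end{equation}

\begin{lemma}\label{lem:fix}
If $\inf_t s(t)>0$, then almost surely a positive fraction of the sites are intact forever and each pile changes finitely many times. In particular, the Axelrod model fixates and does not cluster.
\end{lemma}

\begin{proof}
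The set of sites that are intact forever is a translation-equivariant function of independent and identically distributed variables, hence ergodic. By \eqref{eq:b}, its density is positive. Thus every other site lies between two such sites $m<n$, where the process agrees at all times with the system on $(m,n)$.

In that system, consider the sum of $(u-m)(n-u)$ over the positions $u$ of all particles. It is nonnegative, and each jump decreases it by at least one in conditional expectation. The number of jumps is therefore almost surely finite, simultaneously for all $m<n$. Finally, $P(\eta_t(0)\ne\eta_t(1))\ge\beta s(t)^2$, which rules out clustering.
\end{proof}

\section{The intervals between intact blockades}\label{sec:cells}

A \emph{cell} $I$ consists of a length $|I|=n\ge1$ and sets $S_1,\dots,S_F\subset\{1,\dots,n-1\}$, which give the positions of the particles at each level. There is a single cell of length one. For a cell of length $n$, define
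\[
\nu_t(I):=\beta\,P\left(\begin{array}{c}\text{at time $t$, the system on $(0,n)$ is in state $I$,}\\ \text{has had no fatal hit, and has no intact site}\end{array}\right),
\]
and write $\nu_t(f):=\sum_I\nu_t(I)f(I)$.

A \emph{move} $e$ of $I$ is the choice of a particle and a direction. Let $i(e)$ be the level of this particle, and let $\kappa(e):=r(j)/2$, where $j$ is the number of particles at its site. Let $I^e$ be the cell after the jump, where the particle is removed if it lands on $0$, on $n$, or on another particle of its level. Let $E^-(I)$ and $E^+(I)$ be the sets of moves that hit $0$ and $n$, respectively. Set
\[
\lambda_t:=p\sum_I\nu_t(I)\sum_{e\in E^-(I)}\kappa(e)\le\frac12\sum_I\nu_t(I).
\]

\begin{lemma}\label{lem:renewal}
For every $t$, the measure $\nu_t$ is a probability measure, and
\[
\sum_I|I|\,\nu_t(I)=\frac1{\beta s(t)^2},\qquad s(t)=\exp\Bigl(-\int_0^t\lambda_\tau\,d\tau\Bigr).
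\]
\end{lemma}

\begin{proof}
By separation, the probability that $0$ and $|I|$ are consecutive intact sites at time $t$, with the configuration $I$ between them, is
\[
s(t)\cdot\beta\cdot\frac{\nu_t(I)}\beta\cdot\beta\cdot s(t)=\beta s(t)^2\,\nu_t(I).
\]
The intact sites form a stationary ergodic set of density $\beta s(t)^2>0$. Summing over $I$ therefore gives $\nu_t(1)=1$. Summing also over the $|I|$ translates of each cell that cover a given point gives the mean length.

Similarly, in the system on $(0,\infty)$, the probability that there is no fatal hit by time $t$ and that the cell up to the first intact site is $I$ equals $s(t)\nu_t(I)$. In this situation, fatal hits occur at rate $p\sum_{e\in E^-(I)}\kappa(e)$. Hence $s(t)=1-\int_0^t\lambda_\tau s(\tau)\,d\tau$, which gives the last formula.
\end{proof}

When an intact blockade is destroyed, the two cells around it merge. Let $I\oplus_iJ$ be the cell of length $|I|+|J|$ obtained by placing $J$ to the right of $I$ and putting, at the common endpoint $|I|$, one particle at each level other than $i$. For $f\ge0$, define
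\begin{align*}
H_t^\pm(f)&:=\sum_I\nu_t(I)\sum_{e\in E^\pm(I)}\kappa(e)\,f(I^e),\\
Q_t^+(f)&:=p\sum_{I,J}\nu_t(I)\,\nu_t(J)\sum_{e\in E^+(I)}\kappa(e)\,f(I^e\oplus_{i(e)}J),\\
Q_t^-(f)&:=p\sum_{I,J}\nu_t(I)\,\nu_t(J)\sum_{e\in E^-(I)}\kappa(e)\,f(J\oplus_{i(e)}I^e).
\end{align*}
Given $\theta^-,\theta^+\in[0,1]$, set $\theta(e):=\theta^\pm$ for $e\in E^\pm(I)$ and $\theta(e):=1$ for the other moves. We call $f$ \emph{$(\theta^-,\theta^+)$-admissible} if
\begin{enumerate}
\item[(a)] $0\le f(I)\le C|I|$ for some constant $C$;
\item[(b)] removing a particle does not decrease $f$;
\item[(c)] for each particle of each cell $I$, its two moves $e$ and $e'$ satisfy
\[
\theta(e)f(I^e)+\theta(e')f(I^{e'})\ge2f(I).
\]
\end{enumerate}
Condition (c) concerns one particle at a time. This is why the dependence of the jump rates on the other levels will play no role.

\begin{lemma}\label{lem:equation}
If $f$ is $(\theta^-,\theta^+)$-admissible, then for all $t\ge0$,
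\[
\nu_t(f)\ge\nu_0(f)+\int_0^t\sum_{\pm}\Bigl(Q^\pm_\tau(f)-(\theta^\pm-1+p)\,H^\pm_\tau(f)\Bigr)\,d\tau .
\]
\end{lemma}

\begin{proof}
Fix $n$. The system on $(0,n)$, together with its set of intact sites, is a finite Markov chain, which we kill at the first fatal hit. A state with no intact site can be entered only from another such state, or from a state with exactly one intact site through the destruction of that blockade. By separation, the state with one intact site, a cell $I$ to its left and a cell $J$ to its right has probability $\nu_t(I)\nu_t(J)/\beta$. The forward equation, multiplied by $\beta$, therefore reads
\begin{equation}\label{eq:forward}
\frac{d}{dt}\sum_{|I|=n}\nu_t(I)f(I)=\sum_{|I|=n}\nu_t(I)\sum_e\kappa(e)\bigl(f_e(I)-f(I)\bigr)+Q^-_{t,n}(f)+Q^+_{t,n}(f).
\end{equation}
Here $Q^\pm_{t,n}(f)$ collects the terms of $Q_t^\pm(f)$ with $|I|+|J|=n$, and $f_e(I)$ is the expected value of $f$ after the move $e$, counted as zero if the chain is killed.

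For a hit, $f_e(I)=(1-p)f(I^e)$. For any other move, $f_e(I)\ge f(I^e)$ by (b), since an annihilation only removes one more particle. The two moves of a particle have the same rate, so (c) gives
\[
\sum_e\kappa(e)\bigl(f_e(I)-f(I)\bigr)\ge-\sum_\pm(\theta^\pm-1+p)\sum_{e\in E^\pm(I)}\kappa(e)f(I^e).
\]
Insert this in \eqref{eq:forward}, integrate in time, and sum over $n$. All the series involved have nonnegative terms. By (a) and Lemma \ref{lem:renewal}, their sums are bounded on bounded time intervals, so the summation is legitimate.
\end{proof}

\section{Two weight functions}\label{sec:weights}

Fix $z,\delta\in(0,1)$, and set $a:=1-z$ and $\alpha:=Fa$. We assume that $\alpha\le1$. For a finite set $S\subset\Z$, let
\[
m(S):=|S|-\tfrac12\,\#\{u:\ u\in S\text{ and }u+1\in S\}.
\]
Adding a point that has $k$ neighbors in $S$ increases $m$ by $1-k/2\in[0,1]$. In particular, $m$ is nondecreasing. It is also subadditive and translation invariant. The first weight of a cell $I=(n,S_1,\dots,S_F)$ is
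\[
Y(I):=\delta^{\,n}\prod_{i=1}^Fz^{m(S_i)} .
\]

The second weight treats the particles to the left of a cut point $X\in\{0,\dots,n-1\}$ in the same way, but charges much less for those to the right. Given $S\subset\{1,\dots,n-1\}$, let $d_1<\dots<d_k$ be the numbers $u-X$ for $u\in S$ with $u>X$. Put $d_{k+1}:=n-X$, and define
\[
\varphi_X(S):=z^{m(S\cap[1,X])}\;d_{k+1}^{\,a}\prod_{j=1}^kh\Bigl(\frac{d_j}{d_{j+1}}\Bigr),\qquad\text{where }h(\rho):=z+a\rho .
\]
The factor $h(d_j/d_{j+1})$ has a simple meaning. If only the $j$th particle moves, it reaches $X$ before the next particle with probability $1-d_j/d_{j+1}$, and we charge a factor $z$ when it does. Finally, let
\[
V_X(I):=\prod_{i=1}^F\varphi_X(S_i),\qquad V(I):=\sum_{X=0}^{n-1}\delta^XV_X(I).
\]
Since $h\le1$ on $[0,1]$, we have
\begin{equation}\label{eq:Vbound}
V(I)\le(1-\delta)^{-1}|I|^\alpha .
\end{equation}

\begin{lemma}\label{lem:admissible}
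The function $Y$ is $(z,z)$-admissible and the function $V$ is $(z,1)$-admissible.
\end{lemma}

\begin{proof}
Condition (a) follows from $Y\le1$ and \eqref{eq:Vbound}. A move or a removal affects a single level, so it suffices to check (b) and (c) for the factors $z^{m(S)}$ and $\varphi_X(S)$. Condition (b) follows from the monotonicity of $m$, the bound $h\le1$, and the identity
\[
h(\rho\rho')-h(\rho)h(\rho')=az(1-\rho)(1-\rho')\ge0\qquad\text{for }\rho,\rho'\in[0,1].
\]
To prove (c), fix a particle $u\in S$ and let $S':=S\setminus\{u\}$. By the \emph{value} of a move $e$, we mean $\theta(e)$ times the factor after the move.

\emph{The function $Y$.} Let $\ell\in\{0,1,2\}$ be the number of neighbors of $u$ in $S$. A move onto one of these neighbors has value $z^{m(S')}$. Any other move is a hit or a jump to an empty place, and has value at least $z\cdot z^{m(S')}$. By the arithmetic-geometric mean inequality, the two values add up to at least
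\begin{equation}\label{eq:amgm}
\bigl(\ell+(2-\ell)z\bigr)\,z^{m(S')}\ge2z^{1-\ell/2}z^{m(S')}=2z^{m(S)} .
\end{equation}

\emph{The function $\varphi_X$ when $u\le X$.} Let $\ell$ now count the neighbors of $u$ in $S\cap[1,X]$, so that $\varphi_X(S)=z^{1-\ell/2}\varphi_X(S')$. A move onto one of them has value $\varphi_X(S')$. Every other move has value at least $z\varphi_X(S')$. This is clear for a hit at $0$ and for a jump within $[1,X]$. A jump from $X$ to $X+1$ either removes the particle, with value $\varphi_X(S')$, or creates the additional factor $h(1/d_1)\ge z$. We conclude as in \eqref{eq:amgm}.

\emph{The function $\varphi_X$ when $u=X+d_j$.} Put $d_0:=0$. For real $d\in[d_{j-1},d_{j+1}]$, let $G(d)$ be the expression defining $\varphi_X(S)$ with $d_j$ replaced by $d$. Up to a positive constant, $G(d)$ equals
\[
z+\frac{ad}{d_2}\quad\text{if }j=1,\qquad\qquad\Bigl(z+\frac{ad_{j-1}}d\Bigr)\Bigl(z+\frac{ad}{d_{j+1}}\Bigr)\quad\text{if }j\ge2 .
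\]
Hence $G$ is convex, and it suffices to check that the two moves have values at least $G(d_j\pm1)$.

There is equality if the new position lies strictly between $d_{j-1}$ and $d_{j+1}$. Since $h(1)=1$, we have $G(d_{j+1})=\varphi_X(S')$, which is the value of a collision on the right or of a hit at $n$. Likewise, $G(d_{j-1})=\varphi_X(S')$ when $j\ge2$. Finally, when $j=1$, we have $G(0)=z\varphi_X(S')$. This is the value of a hit at $0$ if $X=0$. If $X\ge1$, it is a lower bound for the value of a jump onto $X$, because $m$ increases by at most one.
\end{proof}

\begin{lemma}\label{lem:merge}
For all cells $I,J$ and all levels $i$,
\[
Y(I\oplus_iJ)\ge z^{F-1}Y(I)Y(J),\qquad V(I\oplus_iJ)\ge V(I)+z^{F-1}Y(I)V(J).
\]
\end{lemma}

\begin{proof}
The first inequality follows from the subadditivity of $m$, since $F-1$ particles are added at the common endpoint. For the same reason, when $0\le X<|J|$,
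\[
\delta^{|I|+X}\,V_{|I|+X}(I\oplus_iJ)\ge z^{F-1}Y(I)\,\delta^XV_X(J).
\]
It remains to prove that $V_X(I\oplus_iJ)\ge V_X(I)$ for $0\le X<|I|$. Write
\[
d_{k+1}^{\,a}\prod_{j=1}^kh\Bigl(\frac{d_j}{d_{j+1}}\Bigr)=d_1^{\,a}\prod_{j=1}^kg\Bigl(\frac{d_{j+1}}{d_j}\Bigr),\qquad\text{where }g(R):=zR^a+aR^{a-1}.
\]
We have $g(1)=1$ and $g'(R)=azR^{a-2}(R-1)\ge0$ for $R\ge1$. At each level, passing from $I$ to $I\oplus_iJ$ leaves $S\cap[1,X]$ and $d_1,\dots,d_k$ unchanged. It replaces $d_{k+1}$ by a number at least as large, and may append larger terms to the list. None of these operations decreases the right-hand side.
\end{proof}

\section{Sufficient condition for fixation}\label{sec:condition}

The condition involves only the initial distribution. Define
\[
y(z):=\sum_I\nu_0(I)\prod_{i=1}^Fz^{m(S_i)} .
\]
Under $\nu_0$, the number $K=|I|-1$ of interior sites satisfies $P(K=k)=\beta(1-\beta)^k$ for $k\ge0$. Given $K$, the piles at these sites are independent, each conditioned not to be a blockade.

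\begin{lemma}\label{lem:condition}
Assume that, for some $z\in[1-1/(2F),1)$,
\begin{equation}\label{eq:condition}
z^{F-1}\,y(z)>1-(q-1)(1-z).
\end{equation}
Then $\inf_ts(t)>0$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:condition} is nondecreasing in $z$ and the right-hand side is continuous. Increasing $z$ slightly if necessary, we may therefore assume that $\alpha=F(1-z)<1/2$. Let $y_t:=\nu_t(Y)$ and $v_t:=\nu_t(V)$. By monotone convergence, we can fix $\delta<1$ so that \eqref{eq:condition} holds with $y_0$ in place of $y(z)$. After multiplication by $p$, this is the case $t=0$ of
\begin{equation}\label{eq:regain}
p\,z^{F-1}y_t>z-1+p .
\end{equation}

We first show that \eqref{eq:regain} holds for all $t$. Lemma \ref{lem:merge} gives $Q_t^\pm(Y)\ge pz^{F-1}y_tH_t^\pm(Y)$. Hence, by Lemmas \ref{lem:equation} and \ref{lem:admissible},
\[
y_t\ge y_0+\int_0^t\bigl(pz^{F-1}y_\tau-(z-1+p)\bigr)\bigl(H^-_\tau(Y)+H^+_\tau(Y)\bigr)\,d\tau .
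\]
The function $y_t$ is continuous, because the cells of length $n$ contribute a continuous term bounded by $\delta^n$. If \eqref{eq:regain} failed for the first time at $T$, the integrand would be nonnegative on $[0,T]$. This would give $y_T\ge y_0$, a contradiction.

We now turn to $V$. Lemma \ref{lem:merge}, the identity $\nu_t(1)=1$ and \eqref{eq:regain} give
\begin{align*}
Q_t^+(V)&\ge p\,H_t^+(V),\\
Q_t^-(V)&\ge\lambda_tv_t+pz^{F-1}y_t\,H_t^-(V)\ge\lambda_tv_t+(z-1+p)\,H_t^-(V).
\end{align*}
Since $V$ is $(z,1)$-admissible, Lemma \ref{lem:equation} yields $v_t\ge v_0+\int_0^t\lambda_\tau v_\tau\,d\tau$. Iterating this inequality and using Lemma \ref{lem:renewal}, we obtain
\[
v_t\ge v_0\exp\Bigl(\int_0^t\lambda_\tau\,d\tau\Bigr)=\frac{v_0}{s(t)}\ge\frac\beta{s(t)},
\]
where the last step keeps only the cell of length one. On the other hand, \eqref{eq:Vbound}, Jensen's inequality and Lemma \ref{lem:renewal} give
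\[
v_t\le(1-\delta)^{-1}\bigl(\beta s(t)^2\bigr)^{-\alpha}.
\]
Therefore $s(t)^{1-2\alpha}\ge(1-\delta)\beta^{1+\alpha}$ for all $t$. Since $\alpha<1/2$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Summing a geometric series, we see that
\begin{equation}\label{eq:series}
\Phi(\beta)=\beta+\sum_{k\ge1}\beta(1-\beta)^ke^{-(k+1)/4}.
\end{equation}
Thus $\Phi(\beta)$ is the expectation of a decreasing function of the geometric variable $K$, with values in $(0,1]$. It follows that $\Phi$ is increasing and at most one. The left-hand side of \eqref{eq:c} therefore increases continuously from $0$ to $\infty$, and $c$ is well defined. This left-hand side equals $0.4990\ldots$ at $0.860$ and $0.5005\ldots$ at $0.862$, which gives the stated bounds on $c$.

Assume now that the initial cultures are uniform and that $F\le c(q-1)$. Then
\[
\beta=(1-1/q)^F=(1+p)^{-F}\ge e^{-Fp}\ge e^{-c}.
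\]
Take $z:=e^{-1/(2F)}$, which belongs to $(1-1/(2F),1)$. In a cell with $k\ge1$ interior sites, each level satisfies $m(S_i)\le m(\{1,\dots,k\})=(k+1)/2$. By \eqref{eq:series},
\[
y(z)\ge\Phi(\beta)\ge\Phi(e^{-c}).
\]
Equation \eqref{eq:c} says that $e^{-1/2}\Phi(e^{-c})=1-1/(2c)$, so
\[
z^{F-1}y(z)\ge e^{1/(2F)}\Bigl(1-\frac1{2c}\Bigr)\ge1-\frac1{2c}+\frac{2c-1}{4cF}.
\]
Using $q-1\ge F/c$ and $1-e^{-x}\ge x-x^2/2$, we also have
\[
1-(q-1)(1-z)\le1-\frac Fc\Bigl(\frac1{2F}-\frac1{8F^2}\Bigr)=1-\frac1{2c}+\frac1{8cF}.
\]
Since $c>3/4$, the first bound is strictly larger than the second. Hence \eqref{eq:condition} holds, and the theorem follows from Lemmas \ref{lem:condition} and \ref{lem:fix}. \qed

\section{Proofs of Theorems \ref{th:three} and \ref{th:rich}}

In both proofs we take $z:=1-1/(2F)$, for which \eqref{eq:condition} becomes
\begin{equation}\label{eq:endpoint}
z^{F-1}y(z)>1-\frac{q-1}{2F}.
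\end{equation}
By Lemmas \ref{lem:condition} and \ref{lem:fix}, it suffices to verify this inequality.

\begin{proof}[Proof of Theorem \ref{th:three}]
Here $z=5/6$ and $\beta=27/64$. The initial number $\zeta$ of particles at a site is binomial with parameters $3$ and $3/4$, so
\[
E\bigl(z^\zeta;\ \zeta<3\bigr)=\Bigl(\frac14+\frac34z\Bigr)^3-\Bigl(\frac34z\Bigr)^3=\frac{343-125}{512}=\frac{218}{512}.
\]
Using only $m(S)\le|S|$, we get
\[
y(z)\ge\beta\sum_{k\ge0}\Bigl(\frac{218}{512}\Bigr)^k=\frac{216}{294}=\frac{36}{49}.
\]
Thus $z^2y(z)\ge25/49>1/2$, which is \eqref{eq:endpoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rich}]
The cell of length one gives $y(z)\ge\beta$. Moreover,
\[
z^{F-1}=\Bigl(1+\frac1{2F-1}\Bigr)^{-(F-1)}\ge e^{-(F-1)/(2F-1)}>e^{-1/2}.
\]
Hence $z^{F-1}y(z)>e^{-1/2}\beta\ge1-(q-1)/(2F)$, which is \eqref{eq:endpoint}.
\end{proof}

\end{document}
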